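# The maximum size of a stable set in a pillage game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the largest von Neumann–Morgenstern stable set in an $n$-player pillage game has size
$$2^{(2+o(1))\binom{n}{\lfloor n/2\rfloor}},$$
and that this size is attained with a continuous power function. In particular, doubly exponential stable sets exist, which was left open by Saxton.

For anonymous games, where the power of a coalition depends only on the amounts its members hold, we show that the maximum size is $2^{\Theta(2^n/n^{3/2})}$.

We also show that anonymity and continuity do not force uniqueness. For every $n\ge5$ there is a game with both properties and at least $2^{(n-1)!}$ stable sets.

## 1 Introduction

Our main result is Theorem 3, which determines asymptotically the logarithm of the largest possible size of a stable set in a pillage game. Its lower bound is proved in Section 2 and its upper bound in Section 3. Theorems 4 and 5 concern anonymous games, and their constructions occupy Section 4. We first recall the model and the earlier work.

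### 1.1 Pillage games

Pillage games were introduced by Jordan [1] to model contests in which wealth is both the prize and the source of power. The players are the elements of $[n]=\{1,\dots,n\}$, and the set of *allocations* is
$$A=\Big\{x\in\mathbb R^n: x_i\ge0 \text{ for all } i,\ \sum_i x_i=1\Big\}.$$

**Definition 1.** A *pillage game* is given by a *power function* $\pi:\mathcal P[n]\times A\to\mathbb R$ such that

- (p.1) $\pi(C,x)\le\pi(C',x)$ whenever $C\subset C'$;
- (p.2) $\pi(C,x)\le\pi(C,y)$ whenever $x\le y$ on $C$;
- (p.3) $\pi(C,x)<\pi(C,y)$ whenever $C\neq\emptyset$ and $x<y$ on $C$.

The game is *continuous* if each $\pi(C,\cdot)$ is continuous. It is *anonymous* if $\pi(C,x)$ depends only on the multiset $x|_C=(x_i)_{i\in C}$.

Inequalities between vectors are coordinatewise. In the *move* from $x$ to $y$, the *winners* are $W=\{i:y_i>x_i\}$ and the *losers* are $L=\{i:y_i<x_i\}$. Both sets are non-empty if $x\ne y$.

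**Definition 2.** We say that $y$ *dominates* $x$ if $\pi(W,x)>\pi(L,x)$. A set $S\subset A$ is *internally stable* if none of its points dominates another. It is *externally stable* if each point of $A\setminus S$ is dominated by a point of $S$. It is *stable* if it has both properties.

### 1.2 The size of a stable set

Jordan [1] proved that every stable set is finite, and Kerber and Rowat [2] bounded its size by a multicolour Ramsey number. Saxton [8] improved the bound to $3^{2^n-1}$, using a sharp Erdős–Szekeres theorem for strictly monotonic sequences in $\mathbb R^n$.

Saxton also constructed an internally stable set of size $3^{\frac12\binom{2d}{d}}$, where $d=\lfloor (n-1)/2\rfloor$, with a power function defined only on that set. He left open whether it could be made externally stable. Thus there was a factor of order $\sqrt n$ between the exponents even for internal stability, and we know of no earlier stable set of doubly exponential size.

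Write $M_n=\binom n{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$. Logarithms are to base 2.

**Theorem 3.** (General games.) *In any $n$-player pillage game, every internally stable set $S$ satisfies*
$$\log|S|\le(2+o(1))M_n .$$
*There are continuous $n$-player pillage games having a stable set $S$ with*
$$\log |S|\ge(2-o(1))M_n.$$

For the upper bound we label each point by the family of coalitions that are weaker there than their complements. This is a labelling argument in the manner of Seidenberg [9], with down-sets as labels as in Moshkovitz and Shapira [5]. As in [8], points that share a coordinate are handled by induction on the dimension. The constant 2 arises from the sum $M_n+M_{n-1}+\cdots$.

The lower bound has to realize all the leading terms of this sum with one power function. We use a product construction, as in [8], but with a separate scale of power for each dimension.

For external stability we follow an idea of MacKenzie, Kerber and Rowat [4]: a few allocations dominate everything outside a finite exceptional set. Reserving even one player for this purpose would halve the exponent. Instead we use two small coalitions whose members also take part in the product construction.

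### 1.3 Anonymous games

Most of the literature assumes anonymity. Rowat and Kerber [6] showed that a three-player game satisfying anonymity, continuity and a responsiveness axiom has at most one stable set, with at most 15 elements. Anonymity turns out to save a factor of order $n$ in the exponent, and no more.

**Theorem 4.** (Anonymous games.) *In any anonymous $n$-player pillage game, every internally stable set $S$ satisfies*
$$\log|S|=O(2^n/n^{3/2}).$$
*There are continuous anonymous $n$-player pillage games having a stable set $S$ with*
$$\log|S|=\Omega(2^n/n^{3/2}).$$

The stable set we construct is not symmetric, although the game is. The mechanism that breaks the symmetry also gives non-uniqueness. Games with several stable sets were first found in [4], where up to $2^{(n-1)/3}$ stable sets were obtained by giving up anonymity. As far as we know, no anonymous example was known.

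**Theorem 5.** (Many stable sets.) *For every $n\ge5$ there is a continuous anonymous $n$-player pillage game with at least $2^{(n-1)!}$ stable sets.*

We do not determine the constant in Theorem 4, and our constructions do not impose the responsiveness axiom of [6].

## 2 Lower bound construction

Throughout this section $r\ge4$ is fixed and $n$ is large in terms of $r$. Write $z(C)=\sum_{p\in C}z_p$, and put
$$R_1=\{r+1,\dots,2r\},\qquad R_2=\{2r+1,\dots,3r\},\qquad Q=[n]\setminus(R_1\cup R_2).$$
Let $\theta=1/(n-r)$, and fix $\theta_0$ with $1/n<\theta_0<\theta$.

### 2.1 Construction for internal stability

For $1\le j\le r$, let
$$P_j=\{j,\dots,n\},\qquad a_j=\lfloor n/2\rfloor+3(r-j),\qquad b_j=n-j-a_j .$$
Then $|P_j|=a_j+b_j+1$, and
$$b_1<b_1+1<b_2<\dots<b_r+1<a_r<a_r+1<a_{r-1}<\dots<a_1+1. \tag{1}$$

A *cut of level $j$* is an ordered partition $(W,L)$ of $P_j$ such that

- each of $W$ and $L$ meets both $R_1$ and $R_2$; and
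- $|W|=b_j$ if $j\in W$, and $|W|=a_j$ if $j\notin W$.

We call $W$ and $L$ the first and second *sides* of the cut. The side containing $j$ is *small*, and has size $b_j$ or $b_j+1$. The other side is *large*, and has size $a_j$ or $a_j+1$. In each case the smaller size occurs exactly for first sides.

List all the cuts as $(W_1,L_1),\dots,(W_K,L_K)$, in non-decreasing order of level.

**Lemma 6.** (Properties of the cuts.)

1. *If $B$ is a side of the same level as cut $k$ and $B\subset W_k$, then $B$ is the first side of cut $k$, and is not a side of any other cut of that level.*
2. *If $i<j$, no side of level $i$ is contained in a side of level $j$.*
3. *If $i<j$, no side of level $j$ is contained in a small side of level $i$.*
4. $K=\big(2(1-2^{-r})(1-2^{1-r})^2+o(1)\big)M_n$.

*Proof.* (1) Let the level be $j$. If $W_k$ is small, it has the least size that a side of level $j$ can have. If $W_k$ is large, then $j\notin B$, so $B$ is large and $|B|\ge a_j=|W_k|$. Either way $B=W_k$. No second side of level $j$ has this size.

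(2) A side of level $i$ inside $P_j$ misses $i$, so it is large. By (1) it is then bigger than every side of level $j$.

(3) This follows by comparing sizes in (1).

(4) For a cut of level $j$ there are $2(2^r-2)^2$ ways to choose $W\cap(R_1\cup R_2\cup\{j\})$. Each extends in
$$\binom{n-j-2r}{n/2+O(1)}=(2^{-j-2r}+o(1))M_n$$
ways. Now sum over $j$. ∎

Every side meets each of $R_1$, $R_2$ and $Q$. So we may choose $d^k\in\mathbb R^n$ that is positive on $W_k$, negative on $L_k$ and zero elsewhere, with $d^k(R_1)=d^k(R_2)=d^k(Q)=0$. For $s\in\{0,1\}^K$ define
$$x^s=(1/n,\dots,1/n)+\sum_{k=1}^K s_k\eta^kd^k,$$
and let $X$ be the set of these points. Take $\eta>0$ small enough that all coordinates lie in $(0,\theta_0)$ and the following holds:

$(*)$ If $s$ and $t$ first differ at $k$, with $s_k=0$ and $t_k=1$, then the move from $x^s$ to $x^t$ has winners $W_k$ and losers $L_k$.

This is possible because the supports of the $d^k$ are nested and decreasing. Thus $|X|=2^K$, and distinct points of $X$ differ in coordinate $n$. Also $x(R_1)=x(R_2)=r/n$ for all $x\in X$.

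Next choose numbers $v_j(s)\in(3,4)$, for $1\le j\le r$ and $s\in\{0,1\}^K$, such that every value of $v_j$ exceeds every value of $v_{j+1}$. We compare $v_j(s)$ with $v_j(t)$ as follows. Suppose that $s$ and $t$ first differ at a cut $k$ of level $i$.

- If $i>j$, then $v_j(s)=v_j(t)$.
- If $i=j$, then $v_j(s)<v_j(t)$ exactly when $s_k=1$.
- If $i<j$, then $v_j(s)<v_j(t)$ exactly when the winners of the move from $x^s$ to $x^t$ form the large side of cut $k$.

These rules describe a lexicographic order on the entries of level at most $j$, so such numbers exist.

If cut $k$ has level $j$, call $(L_k,s)$ a *marked pair of level $j$* for every $s$. Call $(W_k,s)$ a marked pair of level $j$ when $s_k=1$. For a marked pair $(B,s)$ of level $j$ define
$$f_{B,s}(z)=v_j(s)+\varphi\Big(\min_{p\in B}(z_p-x^s_p)\Big),\qquad\text{where }\varphi(u)=\min(\varepsilon u,\,u/\varepsilon).$$
Let $F(C,z)$ be the maximum of $f_{B,s}(z)$ over marked pairs with $B\subset C$, or $-\infty$ if there are none.

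**Lemma 7.** (Properties of $F$.) *For small enough $\varepsilon>0$:*

1. *$F(C,z)<5$ for all $C$ and all $z\in A$;*
2. *$F(L_k,x)>3$ for all $k$ and all $x\in X$;*
3. *if a move from $x\in X$ to another point of $X$ has winners $W$ and losers $L$, then $F(L,x)>3$ and $F(W,x)\le F(L,x)$.*

*Proof.* Part (1) is clear. For the rest, let $(B,s)$ be marked of level $j$. We claim that $x^s\le x^t$ on $B$ implies $v_j(s)\le v_j(t)$, and that $x^s<x^t$ on $B$ implies $v_j(s)<v_j(t)$.

We may assume that $s$ and $t$ first differ at a cut $k$ of level $i$. Let $W$ be the set of winners in the move from $x^s$ to $x^t$. It is a side of cut $k$, and $x^s\le x^t$ on $B$ gives $B\cap P_i\subset W$.

- If $i>j$, then $v_j(s)=v_j(t)$. We cannot have $x^s<x^t$ on $B$, since $B\subset W$ would contradict Lemma 6(2).
- If $i=j$, then $B\subset W$. If $s_k=0$, then $W=W_k$, and Lemma 6(1) shows that $(B,s)$ is not marked. Hence $s_k=1$ and $v_j(s)<v_j(t)$.
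- If $i<j$, then again $B\subset W$. By Lemma 6(3) the side $W$ is large, so $v_j(s)<v_j(t)$.

This proves the claim. It follows that, for small $\varepsilon$,
$$f_{B,s}(x^t)\le v_j(t)\qquad\text{for all }t.$$
Indeed, if the minimum in the definition of $f_{B,s}$ is negative, then $f_{B,s}(x^t)<0$. If it is zero or positive, we use the weak or the strict form of the claim, respectively.

Now let $C$ be a side of level $j$. By Lemma 6(2), every side contained in $C$ has level at least $j$. Hence $F(C,x^t)\le v_j(t)$, with equality if $(C,t)$ is marked. This gives (2). It also gives (3): by $(*)$, the losers in a move from $x^t$ form a marked pair with $t$, and the winners are the other side of the same cut. ∎

### 2.2 Construction for external stability

For $c\in\{1,2\}$, write $c'=3-c$ and $N_c=[n]\setminus R_c$. Let $G$ consist of

- the vertices $e_p$ of $A$;
- the midpoints $(e_p+e_q)/2$, for $p\neq q$; and
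- the two points $y^1,y^2$, where $y^c$ equals $\theta$ on $N_c$ and $0$ on $R_c$.

We define a power function for which $X\cup G$ is stable. Choose continuous strictly increasing functions $\psi,\alpha,g$ on $[0,1]$ as follows.

- $\psi$ is piecewise linear through $(0,1)$, $(\theta_0,2)$, $(\theta,8)$, $(1,9)$.
- $\alpha(u)=u$ on $[0,1/4]$, $\alpha<\psi$ on $[0,1/2)$, and $\alpha=\psi$ on $[1/2,1]$.
- $g$ is piecewise linear through $(0,0)$, $(\theta,\theta)$, $(r/n,5)$, $(1,6)$.

Put $\tilde\psi(u)=\psi(\min(u,(u+\theta)/2))$. Then $\tilde\psi\le\psi$, with equality exactly on $[0,\theta]$. Define also
$$\gamma_c(z)=\min_{x\in X}\max_{p\in N_c}\max(z_p-x_p,0),\qquad B_{c,l}=N_c\setminus\{l,n\}\quad(l\in N_c\setminus\{n\}).$$

Let $\pi(\emptyset,z)=0$. For $C\ne\emptyset$, let $\pi(C,z)$ be the largest of the following terms that apply:

- (T1) $\alpha(\max_{p\in C}z_p)$;
- (T2) $\psi(\max_{p\in C}z_p)$, if $n\in C$;
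- (T3) $F(C,z)$, if this is finite;
- (T4) $g(z(R_c))$, if $R_c\subset C$;
- (T5) $g(z(R_{c'}))+\gamma_c(z)$, if $N_c\subset C$;
- (T6) $\tilde\psi(\min_{p\in B_{c,l}}z_p)$, if $B_{c,l}\subset C$.

Each term is continuous and depends only on the coordinates in $C$. It is non-decreasing in these coordinates, and increases strictly when they all do. Enlarging $C$ neither removes nor decreases a term. So $\pi$ is a continuous power function.

We will use two bounds repeatedly. Terms (T3)–(T5) never exceed $7$, and the other terms never exceed $\psi(\max_{p\in C}z_p)$.

**Lemma 8.** (Properties of $X\cup G$.) *The set $S=X\cup G$ is internally stable, and every point of $A\setminus S$ is dominated by a point of $G$.*

*Proof.* For internal stability, consider a move within $S$, with winners $W$ and losers $L$.

*Moves from a vertex or midpoint.* The non-zero coordinates share a value $\mu\ge1/2$. No coalition has power above $\psi(\mu)$, and $L$ has this power by (T1).

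*Moves from $y^c$.* No coalition has power above $8$.

- If the target is a vertex or midpoint with support $T$, then $L=N_c\setminus T$. This set has power $8$, by (T2) if $n\notin T$ and by (T6) if $n\in T$.
- If the target is in $X$, then $L=N_c$ also has power $8$.
- If the target is $y^{c'}$, then $W=R_c$ has power $0$.

*Moves from $x\in X$.* Here (T1), (T2) and (T6) are at most $2$, (T3) is less than $5$, and (T4) and (T5) equal $5$ when they apply.

- If the target is $y^c$, then $L=R_c$ has the greatest possible power $5$.
- If the target is a vertex or midpoint, then $|W|\le2$, so $W$ has power at most $2$. Some cut has $W\subset W_k$. Then $L\supset L_k$, so $L$ has power more than $3$ by Lemma 7(2).
- If the target is in $X$, then neither $W$ nor $L$ contains $R_1$ or $R_2$. So (T4) and (T5) do not apply, and Lemma 7(3) gives $\pi(W,x)\le\pi(L,x)$.

Thus $S$ is internally stable. Now let $z\in A\setminus S$, and let $\mu=\max_pz_p$.

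*Case 1: $\mu\ge1/2$.* As $z$ is not a midpoint, there is a unique richest player $p$, and all other coordinates are less than $1/2$. Then $\pi(\{p\},z)\ge\psi(1/2)$, while every coalition avoiding $p$ has smaller power. So $e_p$ dominates $z$.

*Case 2: $\theta\le\mu<1/2$.* Let $p\ne n$ satisfy $\max(z_p,z_n)=\mu$. In the move to $(e_p+e_n)/2$ the winners are $\{p,n\}$, with power at least $\psi(\mu)\ge8$. For the losers, (T2) does not apply, and (T1) and (T3)–(T5) are less than $\psi(\mu)$. Hence this midpoint dominates $z$ unless
$$\mu=\theta,\ \text{ and } z=\theta \text{ on some set } B_{c,l} \text{ not containing } p. \tag{2}$$

Suppose that no midpoint dominates $z$, and fix $B_{c,l}$ as in (2). Apply (2) again with some $p\in B_{c,l}$. This gives a second such set, not containing $p$.

At most $n-r$ coordinates can equal $\theta$, whereas any union $B_{1,l_1}\cup B_{2,l_2}$ has at least $n-3>n-r$ elements. So the second set has the same index $c$, and it must be $B_{c,p}$. Hence $z=\theta$ on $N_c\setminus\{n\}$, and $z_n+z(R_c)=\theta$.

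Since $z\neq y^c$, the move to $y^c$ has winners $\{n\}$, with power at least $\psi(0)=1$. Its losers lie in $R_c$ and have power at most $\theta<1$. So $y^c$ dominates $z$.

*Case 3: $\mu<\theta$.* The move to $y^c$ has winners $N_c$, and its losers lie in $R_c$. Only (T1) and (T4) apply to $R_c$. Since $g(u)\ge u$, we have $\pi(R_c,z)=g(z(R_c))$. If neither $y^1$ nor $y^2$ dominates $z$, then (T5) gives
$$g(z(R_2))+\gamma_1(z)\le g(z(R_1)),\qquad g(z(R_1))+\gamma_2(z)\le g(z(R_2)).$$
Adding these, we find $\gamma_1(z)=\gamma_2(z)=0$. So there are $x,x'\in X$ with $z\le x$ on $R_2\cup Q$ and $z\le x'$ on $R_1\cup Q$.

All points of $X$ have the same sum on each of $R_1$, $R_2$ and $Q$, and $z$ has total $1$. So these inequalities are all equalities. In particular $x_n=z_n=x'_n$, whence $x=x'=z$. This contradicts $z\notin S$. ∎

The stable set $S$ has $\log|S|\ge K$. Since $r$ can be taken arbitrarily large, Lemma 6(4) proves the lower bound in Theorem 3.

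## 3 Proof of the upper bounds

For $I\subset[n]$ and $x\in A$, let
$$\mathcal D_I(x)=\{C\subset I:\pi(C,x)<\pi(I\setminus C,x)\}.$$
By (p.1), this family is a down-set in $\mathcal P(I)$.

**Lemma 9.** *Let $S$ be internally stable. Suppose that, whenever $|I|=m$, the family $\mathcal D_I(x)$ takes at most $D_m$ values as $x$ ranges over $S$. Then*
$$|S|\le n!\prod_{m=2}^nD_m.$$

*Proof.* Suppose that $x,y\in S$ agree outside a non-empty set $I$ and differ in every coordinate of $I$. We first show that $\mathcal D_I(x)\ne\mathcal D_I(y)$.

The winners $W$ and losers $L$ of the move from $x$ to $y$ partition $I$. Internal stability says that $L\notin\mathcal D_I(x)$ and $W\notin\mathcal D_I(y)$. If the two families were equal, then $W$ and $L$ would have equal power at both points. By (p.3) we would then have
$$\pi(W,x)<\pi(W,y)=\pi(L,y)<\pi(L,x)=\pi(W,x),$$
which is impossible.

Let $f(m)$ be the largest size of a subset of $S$ whose points agree outside some set $I$ of size $m$. Then $f(1)\le1$ and $f(n)=|S|$. Split such a subset into at most $D_m$ classes according to $\mathcal D_I$, and fix a point $x$ in a class. Each point of that class agrees with $x$ in one of the $m$ coordinates of $I$, so the class has size at most $mf(m-1)$. Therefore $f(m)\le mD_mf(m-1)$, and the result follows. ∎

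### 3.1 The shifting order

Order the subsets of $[m]$ by declaring that a set goes up when we add an element, or replace an element by a larger non-member. Call the resulting poset $\mathcal M(m)$. It is graded by the sum of the elements, and complementation reverses it. Let $w(m)$ be its largest rank size.

Stanley [10] proved that the rank sizes of $\mathcal M(m)$ are symmetric and unimodal, and that no antichain is larger than $w(m)$. Sárközy and Szemerédi [7] proved that $w(m)=O(2^m/m^{3/2})$. The sum of a random subset has variance $O(m^3)$, so Chebyshev's inequality gives a matching lower bound. Thus
$$w(m)=\Theta(2^m/m^{3/2}). \tag{3}$$

We need only the following crude count of down-sets, for which we claim no novelty.

**Lemma 10.** *The poset $\mathcal M(m)$ has at most $2^{O(2^m/m^{3/2})}$ down-sets.*

*Proof.* Split $[m]$ into intervals of sizes $k=\lfloor m/2\rfloor$ and $k'=m-k$. The order of $\mathcal M(m)$ then contains the product order of $\mathcal M(k)\times\mathcal M(k')$. By Dilworth's theorem, the two factors can be partitioned into $w(k)$ and $w(k')$ chains.

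A product of chains of sizes $a$ and $b$ has $\binom{a+b}a\le2^{a+b}$ down-sets. A down-set of $\mathcal M(m)$ is determined by its intersections with all these products. So the logarithm of the number of down-sets is at most $w(k')2^k+w(k)2^{k'}$. Now use (3). ∎

### 3.2 Completing the upper bounds

*Proof of the upper bound in Theorem 3.* Kleitman [3] proved that $\mathcal P[m]$ has $2^{(1+o(1))M_m}$ down-sets. Since $M_{m-1}/M_m\to1/2$, Lemma 9 gives
$$\log|S|\le\log n!+\sum_{m=2}^n(1+o(1))M_m=(2+o(1))M_n,$$
as required. ∎

*Proof of the upper bound in Theorem 4.* At the cost of a factor $n!$ in $|S|$, we may assume that $x_1\le\dots\le x_n$ for all $x\in S$. By anonymity and (p.2), replacing a member of a coalition by a non-member who is at least as rich does not decrease its power. Hence each $\mathcal D_I(x)$ is a down-set in the shifting order on $I$. Lemmas 9 and 10 give the bound. ∎

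## 4 Constructions for anonymous games

### 4.1 Reduction to a finite problem

A *strength function* is a non-negative function $\rho$ on finite multisets of reals with the following properties.

- $\rho(\emptyset)=0$, and $\rho$ is continuous on multisets of each size.
- $\rho$ does not decrease when an entry is added or increased.
- $\rho$ increases strictly when all entries of a non-empty multiset increase.

Then $\pi(C,z)=\rho(z|_C)$ is a continuous anonymous power function. In the formulas below, the value on the empty multiset is always $0$.

**Definition 11.** An *arena* on $m$ players is a pair $(E,\rho)$, where $\rho$ is a strength function and $E\subset\mathbb R^m$ is a finite non-empty set such that

- $E$ is closed under permuting coordinates;
- all points of $E$ have the same coordinate sum; and
- $\rho(x|_{\{j\}})\le\rho(x|_{[m]\setminus\{j\}})$ for all $x\in E$ and $j\in[m]$.

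Domination on $E$ is defined as before. A *kernel* is an internally stable subset of $E$ that dominates every other point of $E$.

We may apply an increasing affine map to the coordinates, transporting $\rho$ with it. We may also compose the values of $\rho$ on non-empty multisets with a positive, continuous, strictly increasing function. Neither operation changes the domination relation.

For non-empty multisets $p=(p_i)$ and $U=(u_j)$, put
$$\lambda_p(U)=\max_\iota\min_i\,(u_{\iota(i)}-p_i),$$
where $\iota$ ranges over injections from the indices of $p$ to those of $U$. For a finite family $P$ of multisets, put $\lambda_P=\max_{p\in P}\lambda_p$. If there is no injection, the value is $-\infty$, and any term involving it is omitted. Where finite, $\lambda_P$ has the continuity and monotonicity required of a strength function.

If $z\in\mathbb R^m$ has coordinate sum at most that of the points of $E$, then
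$$\lambda_E(z)\le0,\quad\text{with equality exactly when } z\in E. \tag{4}$$

**Lemma 12.** *Given an arena $(E,\rho)$ on $m\ge2$ players, there is an arena on $m+1$ players whose domination digraph consists of $m+1$ disjoint copies of that of $E$.*

*Proof.* We may assume that $\rho<1$. Let $q$ exceed all coordinates occurring in $E$. Let $\omega$ be a continuous strictly increasing function that is negative at all those coordinates and has $\omega(q)=1$. Form $E^+$ by inserting $q$, in any position, into the points of $E$. Put
$$\rho^+(U)=\max\{\rho(U),\ \omega(\max U),\ \omega(q+\lambda_E(U))\}.$$

At a point of $E^+$, the holder of $q$ has power $1$. By (4), the other $m$ players together also have power $1$. Any proper subset of those $m$ players has its old power. So $(E^+,\rho^+)$ is an arena.

In a move that changes the holder of $q$, the old holder is a loser, and there is no domination. In any other move, domination is decided by $\rho$. ∎

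**Lemma 13.** *Let $(E,\rho)$ be an arena on $n-1\ge4$ players. There are a continuous anonymous $n$-player pillage game and disjoint sets $G,E_1,\dots,E_n\subset A$ with the following properties. Each $E_j$ has the same domination digraph as $E$, and $G\cup K_1\cup\dots\cup K_n$ is stable whenever each $K_j$ is a kernel of $E_j$.*

*Proof.* Rescale so that the points of $E$ have sum $1/2$ and coordinates in $[a,b]$, where $0<a<b<1/n$. Arrange also that $\rho$ takes values in $(b,1/n)$ on non-empty multisets.

Form $E_j$ by inserting $1/2$ in position $j$. Let $G$ consist of the uniform allocations $u_T$ on the sets $T$ with $1\le|T|\le n-1$. Define
$$\pi(C,z)=\max\Big\{\rho(z|_C),\ \max_{i\in C}z_i,\ \tfrac12+\tfrac1a\lambda_E(z|_C)\Big\}.$$
The third term applies only when $|C|\ge n-1$.

No allocation dominates $u_T$. Indeed, the losers have power at least $1/|T|$. If there are $n-1$ winners, then one of them has wealth $0$, so their third term is negative. Thus the winners always have power at most $1/|T|$.

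Next consider a move from $x\in E_j$ to a point of $G\cup E_1\cup\dots\cup E_n$. At $x$, both $\{j\}$ and its complement have power $1/2$. So there is no domination if $j$ loses. If $j$ wins, the target is $e_j$ and the two sides tie.

Otherwise the wealth of $j$ is unchanged, and both winners and losers have the power given by $\rho$. If the target is $u_{\{j,l\}}$, there is no domination, by the last condition in Definition 11. The only other possibility is that the target lies in $E_j$, and then the relation is that of $E$.

It remains to show that $G$ dominates every $z$ outside $G\cup E_1\cup\dots\cup E_n$. Let $\mu=\max_iz_i$.

- If $\mu\ge1/2$, there is a unique richest player $j$. By (4), the other players together have power less than $1/2$. So $e_j$ dominates $z$.
- If $\mu<1/2$ and $z$ is not the centre of $A$, let $T$ be the set of richest players, with one more player added if there is only one. Then $z<1/|T|$ on $T$, since $z\neq u_T$. In the move to $u_T$, the winners $T$ have power at least $\mu\geq 1/n$. There are at most $n-2$ losers, each with wealth less than $\mu$, so their power is less than $\mu$.
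- If $z$ is the centre of $A$, then any $n-1$ players have power more than $1/2$, since $b<1/n$. So $u_T$ dominates $z$ when $|T|=n-1$. ∎

### 4.2 Proof of Theorem 5

Fix a continuous strictly increasing function $\chi:\mathbb R\to(0,1)$. Let $m\in\{n-2,n-1\}$ be even, and let $E$ be the set of permutations of $(1,\dots,m)$. Put $\rho(U)=\chi(\max U)$ if $|U|\le m-2$, and $\rho(U)=1+\chi(\max U)$ otherwise. This is an arena.

In a move within $E$, the richest player whose wealth changes is a loser. Hence domination occurs exactly when there are $m-1$ winners. This happens exactly when each wealth $i<m$ becomes $i+1$ and $m$ becomes $1$.

The domination digraph is therefore a disjoint union of $(m-1)!$ directed cycles of even length. Each cycle has two kernels. Apply Lemma 12 if $m=n-2$, and then apply Lemma 13. The resulting game contains at least $n(n-2)!$ of these cycles, and a kernel may be chosen independently on each. This gives at least $2^{(n-1)!}$ stable sets. ∎

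### 4.3 Proof of the lower bound in Theorem 4

By Lemmas 12 and 13 and by (3), it suffices to construct, for each $m\ge10$ with $m\equiv2\pmod4$, an arena on $m$ players with a kernel of size at least $2^{w(m-5)}$.

We again use a product construction. The difficulty is that the arena must contain every rearrangement of its points, and these may dominate one another. We remove the unwanted rearrangements using even cycles like those of Section 4.2.

Put $k=m-3$, so that $1+\dots+k=2h$ for an integer $h$. Let $W_1,\dots,W_K$ be the subsets of $[k]$ that have sum $h$ and contain $k$ but not $k-1$. Let $L_i=[k]\setminus W_i$, and call all these sets *sides*. The $W_i$ correspond to the subsets of $[k-2]$ with sum $h-k$. This is a middle rank of $\mathcal M(k-2)$, so $K=w(m-5)$.

Choose $d^i\in\mathbb R^m$ with sum zero, positive on $W_i$, negative on $L_i$, and zero elsewhere. For $s\in\{0,1\}^K$ put
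$$x^s=(2,4,\dots,2k,\ 2k+2,2k+2,2k+2)+\sum_{i=1}^K s_i\eta^id^i .$$
Take $\eta$ small enough that $(*)$ holds and each coordinate is perturbed by less than $1/4$. Say that $s$ *favours* $W_i$ if $s_i=1$, and favours $L_i$ if $s_i=0$. In the move from $x^s$ to $x^t$, the losers are favoured by $s$, and the winners are favoured by $t$ but not by $s$.

The vector
$$y=(1,3,5,\dots,2k+3,\ 3k+2)\in\mathbb R^m$$
has the same sum $k^2+7k+6$ as each $x^s$. Let $E$ consist of all rearrangements of $y$ and of the $x^s$.

For a permutation $\sigma$ of $[m]$, let $y^\sigma$ give player $p$ the wealth $y_{\sigma(p)}$. We read the values of $\sigma$ modulo $m$, so that $\sigma+t$ is again a permutation.

A copy of $x^s$ is specified by an *arrangement*. This is a choice of three *leaders*, who hold $2k+2$, together with an ordering of the $k$ remaining *ordinary* players by increasing wealth. The points $x^s$ themselves are in the *standard* arrangement.

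Let $P$ be the family of multisets $x^s|_B$, where $B$ is a side favoured by $s$. Choose a continuous strictly increasing function $\beta:\mathbb R\to(0,2)$ with
$$\beta(1)>\chi(-1/2),\qquad\beta(2k+1/4)<\chi(0),\qquad\beta(2k+1)=1 .$$
Let $\rho(U)$ be the maximum of $\beta(\max U)$, of $\chi(\lambda_P(U))$ and, if $|U|\ge m-1$, of $2+\chi(\max U)$. Any $m-1$ players are stronger than the remaining one, so $(E,\rho)$ is an arena.

**Lemma 14.** (Properties of $E$.)

1. *$y^{\sigma'}$ dominates $y^\sigma$ if and only if $\sigma'=\sigma+1$.*
2. *No copy of any $x^s$ dominates any $y^\sigma$.*
3. *$y^\sigma$ dominates a copy of $x^s$ if and only if, for each $i\le k$, the permutation $\sigma$ takes the value $i+1$ at the $i$th ordinary player of that copy.*
4. *The set $X=\{x^s:s\in\{0,1\}^K\}$ is internally stable.*

*Proof.* (1) There are $m-1$ winners exactly when $\sigma'=\sigma+1$, and then domination occurs. Suppose there are fewer winners. Some loser is richer than every winner, so the term $\beta(\max U)$ is larger for the losers. It remains to bound the winners' term $\chi(\lambda_P)$.

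If some winner has wealth at least $2k-1$, then some loser has wealth at least $2k+1$. The losers then have power at least $1$, which exceeds every value of $\chi$.

Otherwise all winners have wealth at most $2k-3$. Every side contains $k-1$ or $k$, so every member of $P$ has an entry greater than $2k-2-1/4$. Hence the winners have $\lambda_P<-1/2$, and this term is less than $\beta(1)$. In neither case is there domination.

(2) The two richest players at $y^\sigma$ both lose. So the winners have power at most $1$, and the losers have power more than $1$.

(3) Only two entries of $y$ exceed $2k+2$, and none equals it. So some leader loses, and the losers have power at least $\beta(2k+2)>1$. No coalition of at most $m-2$ players has power above $\beta(2k+2)$. Domination therefore occurs exactly when there are $m-1$ winners.

For this, two leaders must receive $y_{m-1}$ and $y_m$, and every ordinary player must gain. The $i$th ordinary player needs at least $2i+1=y_{i+1}$. Working down from $i=k$, each must receive exactly that amount. Conversely, such a $\sigma$ gives $m-1$ winners.

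(4) Let $C$ be a side. If $t$ favours $C$, then $\lambda_P(x^t|_C)\ge0$. We show that the converse also holds.

Suppose that $\lambda_{x^s|_B}(x^t|_C)\ge0$, where $s$ favours $B$. Then there is an injection $\iota:B\to C$ with $x^t_{\iota(i)}\ge x^s_i$, and hence $\iota(i)\ge i$, for all $i\in B$. Both sets have sum $h$, so $B=C$ and $\iota$ is the identity. Thus $x^s\le x^t$ on $C$.

Either $s=t$, or $C$ is contained in the winners of the move from $x^s$ to $x^t$. In the second case $C$ equals that set, as both have sum $h$. In both cases $t$ favours $C$.

At $x^t$, favoured sides therefore have power at least $\chi(0)$. Unfavoured sides have power less than $\chi(0)$, since $\beta(2k+1/4)<\chi(0)$. In any move within $X$ the losers are favoured and the winners are not. ∎

By Lemma 14(3), each arrangement determines six permutations $\sigma$ for which $y^\sigma$ dominates all copies in that arrangement. They agree on the ordinary players and give the leaders the values $m-1,m,1$. Let $\Sigma_0$ be these six permutations for the standard arrangement.

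By Lemma 14(1), the points $y^\sigma$ form directed cycles $\sigma,\sigma+1,\dots,\sigma+(m-1)$. Since $m$ is even, even and odd permutations alternate around each cycle. The members of $\Sigma_0$ lie on six different cycles, since they all take the value $2$ at player $1$.

On each of these six cycles, select the parity class that avoids $\Sigma_0$. On every other cycle, select the even permutations. Let $H$ be the set of selected points $y^\sigma$. It is internally stable, dominates every unselected $y^\sigma$, and dominates no point of $X$.

We claim that $H$ dominates every copy of $x^s$ in a non-standard arrangement. Among the six permutations belonging to that arrangement, take two even ones, $\sigma$ and $\sigma'$. They differ precisely at its three leaders. If neither is selected, then both lie on cycles through $\Sigma_0$, say
$$\sigma=\sigma_0+t,\qquad\sigma'=\sigma_0'+t',\qquad\sigma_0,\sigma_0'\in\Sigma_0 .$$

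Some player is a leader in neither arrangement, and evaluating at that player gives $t\equiv t'\pmod m$. So $\sigma_0$ and $\sigma_0'$ differ precisely at the leaders of the given arrangement. But they can differ only at the standard leaders. Hence the two sets of leaders coincide.

It follows that adding $t$ preserves the three consecutive residues $m-1,m,1$, which forces $t\equiv0$. Then $\sigma\in\Sigma_0$, so the arrangement is standard. This contradiction proves the claim.

Together with parts (2) and (4) of Lemma 14, the claim shows that $H\cup X$ is a kernel of $E$. It has size at least $|X|=2^{w(m-5)}$, which completes the proof of Theorem 4. ∎
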